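\documentclass[a4paper,reqno,10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[linktocpage=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lema}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\EC}{\widehat{\mathbb{C}}}

\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\begin{document}

\title[Burying a Julia set]{Burying a Julia set with one triple pole\\ per attracting cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a rational map of degree $d\geq 2$ with connected Julia set and non-empty Fatou set. Wang and Yang proved that the Julia set of $f$ can be realized, up to quasiconformal conjugacy, as a buried Julia component of a rational map $g$ exactly when $f$ has no parabolic basin and no Siegel disk, with $\deg(g)\leq 7d-2$ in general and $\deg(g)\leq 4d+4$ for polynomials. We give a short proof in which one explicit perturbation covers all cases. It yields $\deg(g)=d+3n$, where $n$ is the number of attracting cycles of $f$, so the two bounds improve to $7d-6$ and $4d$.
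\end{abstract}

\subjclass[2020]{Primary: 37F10; Secondary: 37F31}

\maketitle

\tableofcontents

%---------------------------------------------------------------
\section{Introduction}

A rational map $f:\EC\to\EC$ of degree at least two divides the sphere into the \textit{Fatou set} $F(f)$, where the iterates form a normal family, and the \textit{Julia set} $J(f)$. The connected components of these sets are the \textit{Fatou components} and the \textit{Julia components}. A Julia component is \textit{buried} if no Fatou component has a boundary point on it.

McMullen \cite{McM88} found buried Jordan curves in the family $z^k+\lambda/z^m$, for $1/k+1/m<1$ and small $\lambda\neq 0$ (see also \cite{DLU05}). Garijo and Godillon \cite{GG15} extended his construction by adding poles to the bounded super-attracting cycles of a hyperbolic post-critically finite polynomial. In their maps the original Julia set survives, but it bounds the immediate basin of infinity and so is not buried. Godillon \cite{God15} constructed cubic maps with a buried copy of the Julia set of $z\mapsto 1/(z-1)^2$. Wang and Yang \cite{WY20} then determined which connected Julia sets can be buried. The purpose of this article is to give a short proof of their theorem.

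\subsection{Statement of the main result}

Let $J_0$ be a Julia component of a rational map $g$. As in \cite{WY20}, we say that $g$ on $J_0$ is \textit{quasiconformally conjugate} to $f$ on $J(f)$ if some quasiconformal homeomorphism $\varphi$ of $\EC$ maps $J(f)$ onto $J_0$ and satisfies $\varphi\circ f=g\circ\varphi$ on a neighborhood of $J(f)$. Attracting cycles include the super-attracting ones.

\begin{thm}\label{thm-main}
Suppose that $f$ is a rational map of degree $d\geq 2$, and that $J(f)$ is connected and different from $\EC$. The following are equivalent:
\begin{enumerate}
\item Some rational map $g$ is quasiconformally conjugate, on one of its buried Julia components, to $f$ on $J(f)$;
\item $f$ has no parabolic basin and no Siegel disk.
\end{enumerate}
When they hold, one can take $\deg(g)=d+3n$, where $n$ is the number of attracting cycles of $f$. This degree is at most $7d-6$, and at most $4d$ if $f$ is a polynomial.
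\end{thm}

This contains \cite[Theorem 1.1]{WY20}, where the bounds are $7d-2$ and $4d+4$. Wang and Yang already obtain $7d-6$ and $4d$ except when $F(f)$ is connected, which they call the dendrite case. There they get degree $d+10$ and we get $d+3$. We do not claim that $d+3n$ is optimal, and we do not discuss the explicit cubic and quartic examples of \cite{WY20}.

\subsection{The idea of the proof}

Like \cite{WY20}, we begin with the standard reduction to super-attracting cycles (\S\ref{sec-reduction}). The proof in \cite{WY20} then splits into three cases: several cycles, one cycle with disconnected Fatou set, and the dendrite. It uses three different surgeries, assembled from holomorphic coverings of disks and annuli with the help of modulus and distortion estimates.

We replace these by the single formula \eqref{equ-G}, which adds a triple pole at one critical point of each cycle. The main point is the choice of the coordinate: we put $\infty$ at a \textit{non-periodic} point close to the first cycle. A small disk $V$ around $\infty$ drifts toward that cycle for a long time, lands next to the pole, and is thrown back into itself. This creates an attracting cycle of large period $N$, which absorbs the region where the map is not holomorphic (\S\ref{sec-poles}). The large period also gives the buried property, since a Fatou component touching $J(f)$ would have to visit $V$ more often than once in $N$ steps (\S\ref{sec-buried}). In particular, we never have to construct separating Julia components.

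Several ingredients are borrowed. The local model is McMullen's map with $m=3$, in which an annulus falls into a trap door around the pole \cite{McM88,DLU05}; its use along cycles appears in \cite{GG15,WY20}. Inserting a pole by a quasiregular change in a disk is a form of the disc-annulus surgery of Pilgrim and Tan \cite{PT99}, and gluing in a small perturbation with a cut-off function goes back to Shishikura \cite{Shi87}. The idea that the inserted poles can close up a new attracting cycle is from \cite[\S 3]{WY20}, where that cycle has period two. What is new here, to our knowledge, is the position of $\infty$ and the argument by the period.

\vskip0.2cm
\noindent\textbf{Notations.} We write $\D_\rho=\{z\in\C:|z|<\rho\}$ and $\D=\D_1$. The relation $A\Subset B$ means that $A$ lies in a compact subset of $B$. The classical facts about Fatou components and periodic points that we use can be found in \cite{Mil06}.

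%---------------------------------------------------------------
\section{From attracting to super-attracting}\label{sec-reduction}

Quasiregular maps will be made rational by the following principle.

\begin{lema}[{Shishikura, \cite[Lemma 1]{Shi87}}]\label{lema-qc}
Let $G:\EC\to\EC$ be quasiregular, and holomorphic on an open set $E$ with $G(E)\subset E$. Assume that $\partial G/\partial\overline{z}=0$ almost everywhere outside $G^{-M}(E)$, for some integer $M\geq 0$. Then $\varphi\circ G\circ\varphi^{-1}$ is rational for some quasiconformal homeomorphism $\varphi$ of $\EC$ which is conformal on $E$.
\end{lema}

The next lemma is well known (compare \cite{McM88} and \cite[p.\,106]{CG93}). We include the usual proof.

\begin{lema}\label{lema-super}
Suppose that $J(f)$ is connected and that $F(f)$ is the union of the basins of $n\geq 1$ attracting cycles. Then there is a rational map $h$ with $\deg(h)=\deg(f)$ such that $F(h)$ is the union of the basins of $n$ super-attracting cycles, and $h$ on $J(h)$ is quasiconformally conjugate to $f$ on $J(f)$.
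\end{lema}

\begin{proof}
The Fatou components are simply connected because $J(f)$ is connected. Identify each periodic one with $\D$ by a Riemann map sending its attracting periodic point to $0$. Then $f$ acts between these components by finite Blaschke products fixing $0$. Each immediate basin contains a critical point, so in each cycle we can select a product $B$ of degree $k\geq 2$. Take $\rho<1$ such that $\D_\rho$ contains the critical values of all the selected maps $B:\D\to\D$. Then $\Delta=B^{-1}(\D_\rho)\Subset\D$ is a Jordan domain with analytic boundary, and $\D_\rho\Subset\Delta$ by the Schwarz lemma.

We change each selected $B$ on $\Delta$. On $\overline{\D}_\rho$ we use $z\mapsto z^k$, and on $\overline{\Delta}\setminus\D_\rho$ we interpolate by a quasiregular covering of $\{\rho^k\leq|z|\leq\rho\}$. This is possible since the two boundary maps are analytic coverings of the same degree (see \cite[\S 2.3.2]{BF14}). We obtain a quasiregular map $G$ which equals $f$ near $J(f)$ and maps $F(f)$ into itself. Counting the preimages of a point of $J(f)$ gives $\deg(G)=\deg(f)$.

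Let $E$ be the union of the disks $\D_\rho$, one in each periodic component. Then $G$ is holomorphic on $E$, and it maps $E$ and every $\Delta$ into $E$. Lemma \ref{lema-qc} with $M=1$ gives a rational map $h=\varphi\circ G\circ\varphi^{-1}$. The $n$ cycles are now super-attracting, and they attract all of $E$ by the Schwarz lemma. Every $G$-orbit in $F(f)$ enters $E$, since it is an $f$-orbit until it meets some $\Delta$. Hence the union of the $n$ basins of $h$ is $\varphi(F(f))$. Its boundary $\varphi(J(f))$ lies in $J(h)$, and so $J(h)=\varphi(J(f))$.
\end{proof}

%---------------------------------------------------------------
\section{Adding the poles}\label{sec-poles}

In this section and in Proposition \ref{prop-buried}, $f$ is a rational map of degree $d$ such that $J(f)$ is connected and $F(f)$ is the union of the basins of $n\geq 1$ super-attracting cycles.

\subsection{The position of infinity}

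For $1\leq i\leq n$, let $p_i$ be the period of the $i$-th cycle and let $a_i$ be a critical point on it. Let $k_i$ and $d_i$ be the local degrees of $f$ and $f^{\circ p_i}$ at $a_i$, so that $2\leq k_i\leq d_i$. B\"ottcher's theorem gives a conformal coordinate $\phi_i$ near $a_i$ with
\begin{equation*}
\phi_i(a_i)=0 \quad\text{and}\quad \phi_i\circ f^{\circ p_i}=\phi_i^{\,d_i}.
\end{equation*}
Write $D_i(x)=\phi_i^{-1}(\D_x)$. Fix $r\in(0,1)$ so small that the disks $D_i(r)$ are defined and
\begin{equation}\label{equ-disjoint}
\text{the sets } f^{\circ l}(D_i(r)), \text{ where } 1\leq i\leq n \text{ and } 0\leq l<p_i, \text{ are pairwise disjoint.}
\end{equation}
Choose a round open disk
\begin{equation*}
V\subset\{z\in D_1(r): |\phi_1(z)|>r^{11/10}\}.
\end{equation*}
After a M\"obius conjugation we may assume that $V=\EC\setminus\overline{\D}$. The $n$ cycles avoid $V$, so they lie in $\C$. In the coordinate $\zeta=\phi_i(z)$ we have
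\begin{equation}\label{equ-local}
f(z)=f(a_i)+c_i\zeta^{k_i}+O(\zeta^{k_i+1}), \quad\text{where } c_i\neq 0.
\end{equation}

\subsection{The quasiregular map}

The only parameter is a large integer $s$. Put
\begin{equation*}
t=r^{d_1^s}, \qquad \delta=t^{11/10}, \qquad \varepsilon_i=t^{3k_i-1/10}.
\end{equation*}
Write $x\ll y$ if $x/y\to 0$ as $s\to\infty$. Since $k_i\geq 2$, we have
\begin{equation}\label{equ-scales}
t^{k_i}\ll\delta\ll t \quad\text{and}\quad t^{3k_i}\ll\varepsilon_i\ll\delta^{k_i+3};
\end{equation}
the last relation amounts to $19k_i>34$. Fix a smooth function $\chi:\R\to[0,1]$ with $\chi(x)=1$ for $x\leq 1/2$ and $\chi(x)=0$ for $x\geq 1$. Define
\begin{equation}\label{equ-G}
G(z)=f(z)+\chi\Big(\frac{|\zeta|}{\delta}\Big)\,\frac{\varepsilon_i}{\zeta^3}
\quad\text{for } z\in D_i(\delta), \text{ where } \zeta=\phi_i(z),
\end{equation}
and $G=f$ outside these $n$ disks. Then $G:\EC\to\EC$ is smooth, and it is holomorphic outside the union $X$ of the closed annuli
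\begin{equation*}
X_i=\overline{D_i(\delta)}\setminus D_i(\delta/2).
\end{equation*}
The trap doors will be the disks $T_i=f^{\circ p_i}(D_i(t))=D_i(t^{d_i})$.

\begin{lema}\label{lema-local}
If $s$ is large enough, then
\begin{enumerate}
\item $G$ is quasiregular of degree $d+3n$;
\item $G(X_i)\subset f(D_i(t))$ for all $i$; and
\item $T_i\subset D_i(\delta/2)$ and $|G|>2$ on $T_i$ for all $i$. In particular, $G(T_i)\Subset V$.
\end{enumerate}
\end{lema}

\begin{proof}
(a) On $X_i$, the first derivatives of $G-f$ with respect to $\zeta$ and $\overline{\zeta}$ are $O(\varepsilon_i\delta^{-4})$, and $\varepsilon_i\delta^{-4}\ll\delta^{k_i-1}$ by \eqref{equ-scales}. By \eqref{equ-local}, $|\partial f/\partial\zeta|$ is at least a fixed positive multiple of $\delta^{k_i-1}$ there. Hence $|\partial G/\partial\overline{\zeta}|\leq\frac12|\partial G/\partial\zeta|$ on $X_i$, and $G$ is quasiregular. Since $f$ has no pole in $\overline{D_i(\delta)}$, the poles of $G$ are those of $f$ together with a triple pole at each $a_i$. This gives the degree.

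(b) On $X_i$ we have $|G-f(a_i)|=O(\delta^{k_i}+\varepsilon_i\delta^{-3})\ll t^{k_i}$. By \eqref{equ-local} and Rouch\'e's theorem, $f(D_i(t))$ contains the disk of radius $|c_i|t^{k_i}/2$ around $f(a_i)$.

(c) On $T_i$ we have $|\zeta|<t^{k_i}<\delta/2$. So the cut-off equals $1$ there, and $|G|\geq\varepsilon_i t^{-3k_i}-O(1)$. This tends to infinity by \eqref{equ-scales}.
\end{proof}

\subsection{The trapping disk}

Put
\begin{equation*}
P=1+\max_{1\leq i\leq n}p_i \quad\text{and}\quad N=(s+1)p_1+1.
\end{equation*}
We now fix $s$ so large that Lemma \ref{lema-local} holds and $N>P$. Consider the open neighborhood
\begin{equation*}
\Omega=\bigcup_{i=1}^n\ \bigcup_{l=0}^{p_i-1}f^{\circ l}(D_i(\delta))
\end{equation*}
of the $n$ cycles. It satisfies $f(\Omega)\subset\Omega\Subset F(f)$, and $G=f$ outside $\Omega$.

\begin{lema}[{quick entry and slow return}]\label{lema-trap}
The disk $V$ has the following properties:
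\begin{enumerate}
\item Every $z\in X\cup\partial\Omega$ satisfies $G^{\circ m}(z)\in V$ for some $1\leq m\leq P$;
\item $G^{\circ l}(V)$ is disjoint from $X$ for $0\leq l<N$ and from $V$ for $0<l<N$, and $G^{\circ N}(V)\Subset V$.
\end{enumerate}
\end{lema}

\begin{proof}
(a) By \eqref{equ-disjoint}, $G=f$ on $f^{\circ l}(D_i(t))$ for $0<l<p_i$. Together with Lemma \ref{lema-local}, this shows that $G$ maps each set of the chain
\begin{equation*}
X_i\longrightarrow f(D_i(t))\longrightarrow\cdots\longrightarrow f^{\circ p_i}(D_i(t))=T_i\longrightarrow V
\end{equation*}
into the next one. The chain has $p_i+1\leq P$ arrows. A point of $\partial\Omega$ lies either in some $\partial D_i(\delta)\subset X_i$, or in some $f^{\circ l}(\overline{D_i(\delta)})\subset f^{\circ l}(D_i(t))$ with $0<l<p_i$. This proves (a).

(b) For every $j\geq 0$ we have
\begin{equation*}
f^{\circ jp_1}(V)\subset\big\{z\in D_1(r): \big(r^{d_1^j}\big)^{11/10}<|\phi_1(z)|<r^{d_1^j}\big\},
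\end{equation*}
and by \eqref{equ-disjoint} the other forward images of $V$ under $f$ avoid all the disks $D_i(r)$. For $j\geq 1$ the upper bound is less than $r^{11/10}$, so $f^{\circ l}(V)\cap V=\emptyset$ for all $l>0$. For $j\leq s$ the lower bound is at least $\delta$, so $f^{\circ l}(V)$ avoids all the disks $\overline{D_i(\delta)}$ for $l<(s+1)p_1=N-1$. Hence $G^{\circ l}=f^{\circ l}$ on $V$ for $l\leq N-1$. Finally, $j=s+1$ gives $G^{\circ(N-1)}(V)\subset T_1$. By Lemma \ref{lema-local}(c), this set avoids $X$ and $G^{\circ N}(V)\Subset V$.
\end{proof}

\subsection{Uniformization}

The orbit of $V$ is the invariant set needed in Lemma \ref{lema-qc}.

\begin{cor}\label{cor-rational}
For some quasiconformal homeomorphism $\varphi$ of $\EC$, the map $g=\varphi\circ G\circ\varphi^{-1}$ is rational of degree $d+3n$. Moreover, $\varphi(V)$ lies in a Fatou component of $g$ of exact period $N$.
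\end{cor}

\begin{proof}
By Lemma \ref{lema-trap}(b), the open set $E=\bigcup_{l=0}^{N-1}G^{\circ l}(V)$ satisfies $G(E)\subset E$, and $G$ is holomorphic on it. By Lemma \ref{lema-trap}(a), $X\subset G^{-P}(E)$. So Lemma \ref{lema-qc} provides $\varphi$.

The map $g^{\circ N}$ sends the Jordan domain $\varphi(V)$ into a compact subset of itself. By the Schwarz lemma it has an attracting fixed point there, which attracts all of $\varphi(V)$. This point has exact period $N$ under $g$ by Lemma \ref{lema-trap}(b). So does its Fatou component, since distinct points of an attracting cycle lie in distinct Fatou components.
\end{proof}

%---------------------------------------------------------------
\section{The buried property}\label{sec-buried}

Let $g$ and $\varphi$ be given by Corollary \ref{cor-rational}. Since $G=f$ near $J(f)$, we have $\varphi\circ f=g\circ\varphi$ there.

\begin{prop}\label{prop-buried}
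The map $g$ has $\varphi(J(f))$ as a buried Julia component.
\end{prop}

\begin{proof}
We work with $G$, whose Julia set $J(G)$ and Fatou components are by definition the images under $\varphi^{-1}$ of those of $g$. The open sets $\Omega_j=f^{-j}(\Omega)\Subset F(f)$ increase with $j$ and exhaust $F(f)$. We need two facts about them.
\begin{itemize}
\item[(i)] \textit{If a connected set meets $F(f)$ and its closure meets $J(f)$, then it meets $\partial\Omega_j$ for all large $j$.} Indeed, it meets $\Omega_j$ for all large $j$ and is contained in none of them.
\item[(ii)] \textit{Every $z\in\partial\Omega_j$ satisfies $G^{\circ m}(z)\in V$ for some $m$ with $j<m\leq j+P$.} Indeed, $f^{\circ j}(z)\in\partial\Omega$. As $f(\Omega)\subset\Omega$, none of the points $z,f(z),\dots,f^{\circ j}(z)$ lies in $\Omega$. Hence $G^{\circ j}(z)=f^{\circ j}(z)\in\partial\Omega$, and Lemma \ref{lema-trap}(a) applies.
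\end{itemize}

Let $W_0$ be the Fatou component of $G$ containing $V$. Suppose that the closure of some Fatou component $W$ of $G$ meets $J(f)$. Since $J(f)$ is nowhere dense, $W$ meets $F(f)$. By (i) and (ii), for every large $j$ there is an $m$ with $j<m\leq j+P$ and $G^{\circ m}(W)=W_0$. So there are two such times $m<m'\leq m+P$, and $G^{\circ(m'-m)}(W_0)=W_0$. This is impossible, because $W_0$ has exact period $N>P$.

Thus $J(f)$ meets the closure of no Fatou component of $G$. In particular $J(f)\subset J(G)$, and it remains to show that the component $C$ of $J(G)$ containing $J(f)$ equals $J(f)$. By (ii), $J(G)$ avoids every $\partial\Omega_j$. So $C$ does not meet $F(f)$ by (i), and $C=J(f)$.
\end{proof}

\begin{proof}[{Proof of Theorem \ref{thm-main}}]
Assume (b). Since $J(f)$ is connected, $f$ has no Herman ring. By Sullivan's theorem on wandering domains and the classification of periodic Fatou components, the non-empty set $F(f)$ is the union of the basins of $n\geq 1$ attracting cycles. Each basin contains a critical point, so $n\leq 2d-2$. A polynomial has at most $d$ distinct critical points in $\EC$, so in that case $n\leq d$. Hence $d+3n$ is at most $7d-6$, and at most $4d$ for a polynomial. Let $h$ be given by Lemma \ref{lema-super}, and apply Corollary \ref{cor-rational} and Proposition \ref{prop-buried} to $h$. Composing the two conjugacies proves (a) with $\deg(g)=d+3n$.

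Conversely, suppose that $f$ has a parabolic basin or a Siegel disk, and that $\varphi\circ f=g\circ\varphi$ on an open neighborhood $U$ of $J(f)$, where $g$ is rational and $\varphi$ is a homeomorphism of $\EC$. There is a domain $A\subset F(f)$ whose closure meets $J(f)$ and whose forward images all lie in $U$. In the parabolic case, take a small attracting petal. In the Siegel case, take the part of the Siegel disk outside a large closed invariant subdisk; this works because $\EC\setminus U$ meets each disk of the cycle in a compact set. On $\varphi(A)$ we have $g^{\circ m}=\varphi\circ f^{\circ m}\circ\varphi^{-1}$ for all $m$, so these iterates omit the infinite set $\varphi(J(f))$. By Montel's theorem, $\varphi(A)$ lies in a Fatou component of $g$. The closure of this component meets $\varphi(J(f))$, which is therefore not a buried Julia component. So (a) fails.
\end{proof}

%---------------------------------------------------------------
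\end{document}
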